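# A short proof of the Gupta–Masson generalization of Ramanujan's Entry 40

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the ${}_{10}\phi_9$ continued fraction of Gupta and Masson. One partial fraction identity, taken with five poles and with six, yields both the contiguous relation and its reflection symmetry. The numerators and denominators of the approximants converge separately, and their limits give both the value of the fraction and its analytic continuation. No series transformation, computer calculation or convergence theorem for continued fractions is used.

**Key words.** contiguous relations, continued fractions, partial fractions, basic hypergeometric series

**AMS subject classifications.** 33D15, 39A10, 40A15

## 1. Introduction

Many of Ramanujan's continued fractions come from three-term relations between hypergeometric series. Masson [6] traced Entry 40 in Chapter 12 of the second notebook to Wilson's relation for a very well poised ${}_9F_8$ [14]. Watson [12] had found a terminating basic analogue of this entry. Gupta and Masson [3] obtained it from a non-terminating fraction attached to a balanced ${}_{10}\phi_9$. We state their theorem using the normalization of [7].

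Let $0<|q|<1$. Write $(x)_k=\prod_{j=0}^{k-1}(1-xq^j)$ and $(x,y,\dots)_k=(x)_k(y)_k\cdots$, and read $x/yz$ as $x/(yz)$. The sign $\Pi$ applies to the factors containing $b$, and multiplies them over the five parameters $b,c,d,e,f$. For non-zero parameters with

$$bcdefgh=a^3q^2, \tag{1.1}$$

put

$$\phi=\sum_{k\ge0}t_k,\qquad t_k=q^k\,\frac{1-aq^{2k}}{1-a}\,\frac{(a,g,h)_k}{(q,aq/g,aq/h)_k}\,\Pi\frac{(b)_k}{(aq/b)_k},$$

$$A=\frac{(1-g)(1-g/a)\,\Pi(1-aq/bh)}{(1-g/h)(1-gq/h)(1-aq/h)},\qquad
B=\frac{q(1-1/h)(1-a/h)\,\Pi(1-bg/aq)}{(1-g/h)(1-g/hq)(1-g/aq)},$$

$$C=\frac{g}{ah}\,\frac{(1-gh/aq)\,\Pi(1-b)}{(1-g/aq)(1-aq/h)},\qquad
N=\frac{(g/h,aq/h)_\infty}{(g,g/a)_\infty\,\Pi(aq/bh)_\infty}.$$

Let $F^{\pm}$ denote $F$ with $(g,h)$ replaced by $(gq^{\pm1},hq^{\mp1})$. Let $F^*$ denote $F$ after the reflection

$$(a,b,c,d,e,f,g,h)\mapsto(q/a,q/b,q/c,q/d,q/e,q/f,q/h,q/g).$$

These operations commute and preserve (1.1). Set

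$$\alpha=A+B+C,\qquad \beta=A^-B,\qquad Y=N\phi .$$

Now fix $s=q^m$, with $m$ a positive integer. Let $\Omega\cong(\mathbb C\setminus\{0\})^5$ be the set of non-zero $(a,\dots,f)$ with $bcdef=a^3q^3/s$. A subscript $n$ on any of these functions indicates the substitution, made last,

$$g=sq^{n-1},\qquad h=q^{-n}.$$

Here $n$ is complex, powers of $q$ and $s$ use a fixed value of $\log q$, and indeterminate values at integers $n$ are limits in $n$. With $\rho_n=q^{1/2-n}s^{-1/2}$ and $\sigma_n=q^{n-n^2/2}s^{-n/2}$, the quantities (2.7), (2.8), (2.9) and (2.12) of [3] are

$$a_n=\rho_n\alpha_n,\qquad b_n=\rho_{n-1}\rho_n\beta_n,\qquad X_n^{(1)}=\sigma_nY_n,\qquad X_n^{(2)}=\sigma_nY_n^* . \tag{1.2}$$

Finally, let

$$W_1=\sum_{k\ge0}\Big(\frac{a^2q^2}{bcdef}\Big)^k\frac{1-aq^{2k}}{1-a}\,\frac{(a)_k}{(q)_k}\,\Pi\frac{(b)_k}{(aq/b)_k},\qquad W_2=W_1^* .$$

These ${}_8\phi_7$ series converge for $|a|>|s/q|$ and $|a|<|s/q^2|$ respectively. Elsewhere the symbols denote their analytic continuations.

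**Theorem A** (Gupta and Masson [3, Theorem 4]). *For $s=q,q^2,\dots$, as an identity of meromorphic functions on $\Omega$,*

$$\frac1{a_0}\,{{}\atop-}\,\frac{b_1}{a_1}\,{{}\atop-}\,\frac{b_2}{a_2}\,{{}\atop-\cdots}
=\lim_{n\to0}\frac{W_2X_n^{(1)}-W_1X_n^{(2)}}{b_n\big(W_2X_{n-1}^{(1)}-W_1X_{n-1}^{(2)}\big)} . \tag{1.3}$$

The proof in [3] reaches the contiguous relation through Bailey's ${}_{10}\phi_9$ transformation and two eliminations. The reflection symmetry is a polynomial identity of degree fourteen, checked by computer. Pincherle's theorem then gives (1.3) in an annulus. The continuation needs the parabola theorem and a transformation of an ${}_8\phi_7$ into ${}_4\phi_3$'s. The extensions to general $s$ in [4], [7] follow the same plan with Bailey's four-term transformation, and [4] retains the computer check. The derivation of the elliptic relation in [11] also passes through a transformation.

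Our aim is to prove Theorem A without these tools. Section 2 gets all the algebra from one partial fraction expansion. Section 3 gets the analysis from dominated convergence and one inequality, and the proof is complete with Theorem 6. The remaining corollaries treat special parameter values and recover the closed forms of [3], including Watson's product.

The two solutions, the reflection and the termwise limit in Lemma 4 are due to Gupta and Masson. The difference (2.5) underlies their Lemma 1 and is also the starting point of Guo and Zeng [2]. Our Lemma 1 is classical; see [13, §20.53] for its elliptic form and [10] for its use with multiple series. Telescoping and summation by parts are established ways to prove contiguous relations [5], [8], and difference equations for the ${}_{10}\phi_9$ were also studied by Rahman and Suslov [9]. What we have not found elsewhere is the pair of specializations in Section 2 and the resulting proof of Theorem A.

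## 2. Contiguous relation and reflection

**Lemma 1.** *Let $x_1\cdots x_l=y_1\cdots y_l\ne0$, with the $y_i$ distinct. Then the numbers*

$$r_i=\frac{\prod_j(1-y_i/x_j)}{\prod_{j\ne i}(1-y_i/y_j)}=-\frac{\prod_j(1-x_j/y_i)}{\prod_{j\ne i}(1-y_j/y_i)} \tag{2.1}$$

*have sum zero.*

*Proof.* The two forms agree because $1-z=-z(1-1/z)$ and the two products are equal. The function $\prod_j(1-z/x_j)/(1-z/y_j)$ tends to $1$ at infinity, so it equals $1+\sum_i r_i/(1-z/y_i)$. Put $z=0$. ∎

The next two results are identities of meromorphic functions subject only to (1.1). In proving them we may take the parameters in general position.

**Lemma 2.** *We have $\alpha^*=\alpha$ and $\beta^*=\beta$.*

*Proof.* From the definitions,

$$\beta=\frac{q(1-1/h)(1-g/q)\,\Pi(1-a/bh)(1-bg/aq)}{(1-g/h)(1-g/hq)^2(1-g/hq^2)} . \tag{2.2}$$

The reflection fixes $g/h$ and makes the exchanges $1/h\leftrightarrow g/q$ and $a/bh\leftrightarrow bg/aq$. Hence $\beta^*=\beta$.

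For $\alpha$, apply Lemma 1 to

$$x=(b,c,d,e,f,aq/gh),\qquad y=(aq/h,\ aq/g,\ 1,\ q,\ a/h,\ a/g).$$

The products agree by (1.1), and

$$\begin{aligned}
r_1&=\frac{(1-g)\,\Pi(1-aq/bh)}{(1-g/h)(1-aq/h)(1-a/h)(1-q)(1-gq/h)},\\
r_2&=-\frac{(1-1/h)\,\Pi(1-bg/aq)}{(1-g/h)(1-g/aq)(1-g/a)(1-g/hq)(1-1/q)},\\
r_3&=-\frac{(1-aq/gh)\,\Pi(1-b)}{(1-aq/h)(1-aq/g)(1-q)(1-a/h)(1-a/g)} .
\end{aligned}$$

Thus $(A,B,C)=L\,(r_1,r_2,r_3)$, where $L=(1-q)(1-a/h)(1-g/a)=L^*$. Since $x_j^*=q/x_j$ and $y_i^*=q/y_{7-i}$, the two forms in (2.1) give $r_i^*=-r_{7-i}$. Therefore $\alpha-\alpha^*=L(r_1+\dots+r_6)=0$. ∎

**Theorem 3.** *Whether or not $\phi$ terminates,*

$$Y^+-\alpha Y+\beta Y^-=R,\qquad
R=\frac qh\Big(1-\frac{gh}{aq}\Big)\frac{(g/h,h,aq)_\infty}{(q,g/a,aq/g)_\infty}\,\Pi\frac{(b)_\infty}{(aq/b,aq/bh)_\infty}. \tag{2.3}$$

*Proof.* Put $T_{-1}=0$ and

$$T_k=\frac qh\Big(1-\frac{gh}{aq}\Big)\frac{(aq,g,h)_k}{(q)_k\,(aq/g,aq/h)_{k+1}}\,\Pi\frac{(b)_{k+1}}{(aq/b)_k},\qquad k\ge0 .$$

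We claim that

$$A(t_k^+-t_k)+B(t_k^--t_k)-Ct_k+T_{k-1}-T_k=0. \tag{2.4}$$

For $k=0$ this says $T_0=-C$, which is immediate. Let $k\ge1$ and $u=q^k$. Then

$$\begin{aligned}
\frac{t_k^+}{t_k}-1&=\frac{(1-gu)(1-au/g)(1-h/q)(1-aq/h)}{(1-g)(1-a/g)(1-hu/q)(1-aqu/h)}-1\\
&=\frac{(g-h/q)(1-aq/gh)(1-u)(1-au)}{(1-g)(1-a/g)(1-hu/q)(1-aqu/h)} .
\end{aligned} \tag{2.5}$$

Indeed, the combined numerator is quadratic in $u$ and vanishes at $u=1$ and $u=1/a$, and $u=0$ gives the constant. Exchanging $g$ and $h$ gives $t_k^-/t_k-1$.

Now apply Lemma 1 to

$$x=(b,c,d,e,f),\qquad y=(aq/h,\ aq/g,\ 1,\ au,\ 1/u).$$

The products again agree by (1.1), and

$$\begin{aligned}
r_1&=\frac{\Pi(1-aq/bh)}{(1-g/h)(1-aq/h)(1-q/hu)(1-aqu/h)},\\
r_2&=-\frac{\Pi(1-bg/aq)}{(1-g/h)(1-g/aq)(1-gu/q)(1-g/aqu)},\\
r_3&=-\frac{\Pi(1-b)}{(1-aq/h)(1-aq/g)(1-au)(1-1/u)},\\
r_4&=\frac{\Pi(1-au/b)}{(1-hu/q)(1-gu/q)(1-au)(1-au^2)},\\
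r_5&=-\frac{\Pi(1-bu)}{(1-aqu/h)(1-aqu/g)(1-u)(1-au^2)} .
\end{aligned}$$

Multiplied by $(q/hu)(1-gh/aq)(1-u)(1-au)\,t_k$, these become the five terms of (2.4), in order and with their signs. Each comparison needs only cancellation and $1-z=-z(1-1/z)$. This proves (2.4).

Summing over $k$ gives $A\phi^+-\alpha\phi+B\phi^-=T_\infty$. Multiply by $N$. Since $N^+=AN$, we also have $\beta N^-=BN$, and (2.3) follows with $R=NT_\infty$. ∎

By Lemma 2, $Y^*$ satisfies the same equation with $R^*$ on the right.

We now put $g=sq^{n-1}$ and $h=q^{-n}$. Call a point of $\Omega$ *generic* if none of $a,a/b,\dots,a/f$ is an integral power of $q$. At such a point $\phi_n$ and $\phi_n^*$ are holomorphic in $n$ near every integer. So are $\alpha_n$, $\beta_{n+1}$, $N_n$ and $N_n^*$ near $n=0,1,2,\dots$. For a denominator of $A,B,C,N,N^*$ can vanish there only when $n=0$ and $m\le2$, and its simple zero is then cancelled by $1-g$ in $A$, by $1-1/h$ in $B$, or by $(g/h)_\infty$ in $N$.

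At these integers the denominators of $R_n$ and $R_n^*$ are non-zero. Their numerators contain, respectively,

$$(q^{-n})_\infty=0\qquad\text{and}\qquad(q^{m+2n-1},\,q^{2-m-n})_\infty=0 .$$

In the last product the second factor vanishes unless $(m,n)=(1,0)$, and in that case the first does. Hence $Y_n$ and $Y_n^*$ both solve

$$U_{n+1}=\alpha_nU_n-\beta_nU_{n-1},\qquad n=1,2,\dots . \tag{2.6}$$

Letting $n\to0$ in (2.3) and in its reflection, we also obtain

$$Z:=\lim_{n\to0}\beta_nY_{n-1}=\alpha_0Y_0-Y_1,\qquad
Z^*:=\lim_{n\to0}\beta_nY^*_{n-1}=\alpha_0Y_0^*-Y_1^* . \tag{2.7}$$

This includes $s=q$ and $s=q^2$. The functions $Y_0,Y_0^*,Z,Z^*$ are meromorphic on $\Omega$.

## 3. Asymptotics and the approximants

**Lemma 4.** *At a generic point, as $n\to\infty$ through the integers, $Y_n\to W_1$ if $|a|>|s/q|$, and $Y_n^*\to W_2$ if $|a|<|s/q^2|$.*

*Proof.* Clearly $N_n\to1$ and $N_n^*\to1$. The terms of $\phi_n$ vanish for $k>n$. For $k\le n$, the $k$th term is that of $W_1$ multiplied by

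$$\prod_{j=0}^{k-1}\frac{(1-sq^{n+j-1})(1-q^{n-j})}{(1-aq^{n+j+1})(1-sq^{n-j-2}/a)} .$$

This tends to $1$ for fixed $k$. It is bounded uniformly in $k\le n$, because its numerator and denominator are subproducts of the absolutely convergent products $(s/q,q)_\infty$ and $(aq,s/aq)_\infty$, and the latter is non-zero. Dominated convergence gives $\phi_n\to W_1$.

This argument holds for any integer $m$. The reflection replaces $(m,n)$ by $(4-m,\,n+m-2)$, so it also gives $\phi_n^*\to W_2$. ∎

Let $P_n$ and $Q_n$ solve (2.6) with $P_0=0$, $P_1=1$, $Q_0=1$, $Q_1=\alpha_0$. By (1.2), the $n$th approximant of the fraction (1.3) is $P_n/\rho_0Q_n$.

**Lemma 5.** *The sequences $P_n$ and $Q_n$ converge, locally uniformly on $\Omega$, to holomorphic functions $P$ and $Q$.*

*Proof.* The coefficients in (2.6), and $\alpha_0$, are holomorphic on $\Omega$. For $\beta_n$ this follows from (2.2). Regard $\alpha$ as a rational function of $a,b,c,d,e,h$, with $g=s/qh$. Apart from monomials and factors in $h$ alone, its denominator divides $(1-aq/h)(1-g/aq)$. By Lemma 2 it also divides the coprime product $(1-gq/a)(1-a/hq)$. So $\alpha$, and hence each $\alpha_n$, is a Laurent polynomial in $a,b,c,d,e$.

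Fix a compact subset of $\Omega$ and a number $\theta$ with $|q|<\theta<1$. Uniformly on this set, $A_n=1+O(|q|^n)$, $B_n=q+O(|q|^n)$ and $C_n=O(|q|^n)$. Hence $\gamma_n:=\alpha_n-1-\beta_n=O(|q|^n)$, and $|\beta_n|\le\theta$ for large $n$. With $D_n=U_n-U_{n-1}$, equation (2.6) reads

$$D_{n+1}=\beta_nD_n+\gamma_nU_n . \tag{3.1}$$

Put $E_n=|U_n|+\theta|D_n|/(1-\theta)$. For large $n$,

$$E_{n+1}\le|U_n|+\frac{|D_{n+1}|}{1-\theta}\le\Big(1+\frac{|\gamma_n|}{1-\theta}\Big)E_n . \tag{3.2}$$

Thus $U_n$ is uniformly bounded when $U_n$ is $P_n$ or $Q_n$. Then (3.1) gives $D_n=O(\theta^n)$, so $U_n$ converges uniformly. ∎

**Theorem 6.** *For $s=q,q^2,\dots$, the series $W_1$ and $W_2$ continue meromorphically to $\Omega$. Moreover $Q\not\equiv0$, and both sides of (1.3) equal $P/\rho_0Q$. In particular, Theorem A holds.*

*Proof.* At a generic point, (2.6) and (2.7) give

$$Y_n=Y_0Q_n-ZP_n,\qquad Y_n^*=Y_0^*Q_n-Z^*P_n, \tag{3.3}$$

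since the two sides agree for $n=0,1$. By Lemmas 4 and 5,

$$W_1=Y_0Q-ZP,\qquad W_2=Y_0^*Q-Z^*P \tag{3.4}$$

in the respective regions of convergence. The right sides are meromorphic on all of $\Omega$, so they are the required continuations. With $\Delta=ZY_0^*-Z^*Y_0$ it follows that

$$W_2Y_0-W_1Y_0^*=\Delta P,\qquad W_2Z-W_1Z^*=\Delta Q . \tag{3.5}$$

Since $\sigma_n/\sigma_{n-1}=\rho_{n-1}$, the right side of (1.3) is $\Delta P/\rho_0\Delta Q$. The left side is $\lim P_n/\rho_0Q_n$. It remains only to show that $\Delta Q\not\equiv0$.

We have $\beta Y^-=BN\phi^-$, and likewise after reflection. Also $\phi^*_{-1}=1$, because one of its numerator parameters is $1$. Hence

$$Z^*=\lim_{n\to0}B_n^*N_n^*=\kappa q\,\frac{(s,s/aq)_\infty}{(q,a/q)_\infty}\,\Pi\frac{1-a/b}{(bs/aq)_\infty}, \tag{3.6}$$

where $\kappa=\tfrac12$ if $m=2$ and $\kappa=1$ otherwise. Take $|s/q|<|a|<|s/q^2|$, $b=c=1$ and $d=q$. Then $\phi=W_1=W_2=1$, so $\Delta Q=B_0N_0-Z^*$. Let $e\to a/s$, so that $f\to a^2q^2$. Then $B_0N_0$ stays bounded, while $Z^*\to\infty$ because $(es/aq)_\infty\to0$. Thus $\Delta Q\not\equiv0$. ∎

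The same formulas show that no individual parameter value is lost in the continuation.

**Corollary 7.** *Equation (1.3) holds at every point of $\Omega$ where its right side has a limit in the Riemann sphere. A fraction with some $b_j=0$ is understood to stop at the first such $j$.*

*Proof.* Where $(P,Q)\ne(0,0)$, we have $P_n/Q_n\to P/Q$. If the fraction stops at $j$, then $(P_n,Q_n)$ is a multiple of $(P_j,Q_j)$ for $n\ge j$, so $P/Q=P_j/Q_j$.

Suppose that $P/Q$ had a limit at a common zero of $P$ and $Q$. One of $P/Q$ and $Q/P$ would be bounded nearby, so $P$ and $Q$ would both vanish on a piece of a hypersurface. We show that this is impossible.

At a point where no $\beta_n$ vanishes, take the solution of (2.6) with $U_{j-1}=U_j=1$. By (3.1) and (3.2), $\sum_{n>j}|D_n|=O(|q|^j)$, so its limit is non-zero for large $j$. This solution is a combination of $P_n$ and $Q_n$, whence $(P,Q)\ne(0,0)$.

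By (2.2), symmetry and the identity theorem, $P$ and $Q$ would therefore vanish on a whole connected hypersurface $f=aq^j$, with $j$ an integer. Choose a point on it at which none of $a,a/b,\dots,a/e$ is an integral power of $q$. If $j\le0$, choose it with $b=1$ and $|a|>|s/q|$. Then $Y_0$ and $Z$ are regular, and (3.4) gives $Y_0Q-ZP=1$. If $j>0$, choose it with $b=q$ and $|a|<|s/q^2|$, so that likewise $Y_0^*Q-Z^*P=1$. Either case is a contradiction. ∎

## 4. The values $s=q,q^2$

Write $\mathcal K$ for the continued fraction in (1.3). Put $\widetilde W_1=W_1\,\Pi(aq/b)_\infty$ and $\widetilde W_2=W_2\,\Pi(bq/a)_\infty$. We first recover (4.5) and (4.1) of [3].

**Corollary 8.** *If $s=q$, then*

$$\mathcal K=2\Big(a_0+\frac{a^2}{q}\,\frac{(1/a,1/a)_\infty}{(aq,a/q)_\infty}\,\frac{\widetilde W_1}{\widetilde W_2}\Big)^{-1}. \tag{4.1}$$

*Proof.* Here $\rho_0=1$, $Y_0^*=0$ and $Y_0=2(aq)_\infty/\big((1/a)_\infty\Pi(aq/b)_\infty\big)$. The function $\phi_n$ is even in $n$, and $bcdef=a^3q^2$ gives $A_0=B_0$. Thus $Z=Y_1$, so $Z=\alpha_0Y_0/2$ by (2.7). Now (3.5) gives $Q/P=\alpha_0/2-W_1Z^*/W_2Y_0$. Insert (3.6). ∎

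**Corollary 9.** *If $s=q^2$, then*

$$\mathcal K=\frac{2a(1-q)}{q^{3/2}\,\Pi(1-a/b)}\cdot\frac{1-V}{1+V},\qquad
V=\frac{(q/a,q^2/a)_\infty}{(a,aq)_\infty}\,\frac{\widetilde W_1}{\widetilde W_2}. \tag{4.2}$$

*In Watson's case $f=aq^j$, $j=1,2,\dots$, with the other parameters in general position, the fraction terminates and*

$$V=\frac{(b,c,d,bcd/a^2)_j}{(a,bc/a,bd/a,cd/a)_j}. \tag{4.3}$$

*Proof.* Here $\phi_0=\phi_{-1}=\phi_0^*=\phi_{-1}^*=1$, and $bcdef=a^3q$ gives

$$B_0=-B_0^*=\frac{q^2\,\Pi(1-a/b)}{2a(1-q)} .$$

So $Z=B_0Y_0$ and $Z^*=-B_0Y_0^*$, and (3.3) yields

$$B_0\frac{P_n}{Q_n}=\frac{1-V_n}{1+V_n},\qquad
V_n=\frac{Y_nY_0^*}{Y_n^*Y_0}=\frac{F_n}{F_n^*},\qquad
F_n=\phi_n\,\frac{(q/a)_n}{(aq)_n}\,\Pi(aq/b)_n .$$

Letting $n\to\infty$ gives (4.2).

If $f=aq^j$, then $\beta_j=0$ and $V=V_j$. The factor $(aq/f)_j/(aq/f)_k$ removes every term of $F_j$ with $k<j$, which leaves $F_j=(q/a)^j(q^{j+1},b,c,d,e)_j$. In $\phi_j^*$ the parameters $q/f$ and $q^{j+1}$ cancel against denominator parameters. Jackson's sum [1, (II.22)] states that, when $bcde=a^2q^{j+1}$,

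$$\sum_{k=0}^{j}\frac{(1-aq^{2k})\,(a,b,c,d,e,q^{-j})_k\,q^k}{(1-a)\,(q,aq/b,aq/c,aq/d,aq/e,aq^{j+1})_k}
=\frac{(aq,aq/bc,aq/bd,aq/cd)_j}{(aq/b,aq/c,aq/d,aq/bcd)_j}.$$

Applied to the reflected parameters, it gives

$$F_j^*=(-e/a)^jq^{j(j+1)/2}(q^{j+1},a,bc/a,bd/a,cd/a)_j .$$

Since $q^{1-j}/e=bcd/a^2$, we have $(e)_j=(-e)^jq^{j(j-1)/2}(bcd/a^2)_j$, and (4.3) follows. ∎

The case $f=aq^{-j}$ follows by reflection, which replaces $V$ by $1/V$.

## 5. The values $s=q^3,q^4,\dots$

The remaining values give (5.1) of [3].

**Corollary 10.** *If $s=q^m$ with $m\ge3$, then*

$$\mathcal K=\frac{q^{(m-3)/2}(1-s/q)(1-a/q)}{(1-s/aq)\,\Pi(1-a/b)}
\left[\phi_0^*-\frac{W_2}{W_1}\,\frac{(q,a,aq)_\infty}{(s/q,s/a,s/aq)_\infty}\,\Pi\frac{(bs/aq)_\infty}{(aq/b)_\infty}\right]. \tag{5.1}$$

*Proof.* Now $B_0=0$, so $Z=0$. Also $Y_0=N_0$ and $Z^*=B_0^*N_0^*$. By (3.5),

$$\mathcal K=\frac1{\rho_0B_0^*}\Big(\phi_0^*-\frac{W_2N_0}{W_1N_0^*}\Big),$$

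which is (5.1). ∎

*Remarks*

1) Theorem A has a finite form. By (3.3), the $n$th approximant is

$$\frac1{\rho_0}\,\frac{Y_n^*Y_0-Y_nY_0^*}{Y_n^*Z-Y_nZ^*}.$$

For $s=q$, a formula of this kind appears in Remark 2 of [3].

2) The hypothesis $s=q^m$ serves to make $R_n^*$ vanish. For other $s$, the single series $Y^*$ satisfies only the inhomogeneous equation. The second solutions in [4], [7] accordingly contain a complementary ${}_{10}\phi_9$. We have not treated that extension here.

## References

[1] G. Gasper and M. Rahman, *Basic Hypergeometric Series*, Cambridge Univ. Press, Cambridge, 1990.

[2] V. J. W. Guo and J. Zeng, *Short proofs of summation and transformation formulas for basic hypergeometric series*, J. Math. Anal. Appl., 327 (2007), pp. 310–325; arXiv:math/0512571.

[3] D. P. Gupta and D. R. Masson, *Watson's basic analogue of Ramanujan's Entry 40 and its generalization*, SIAM J. Math. Anal., 25 (1994), pp. 429–440; arXiv:math/9312211.

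[4] D. P. Gupta and D. R. Masson, *Contiguous relations, continued fractions and orthogonality*, Trans. Amer. Math. Soc., 350 (1998), pp. 769–808; arXiv:math/9511218.

[5] T. Maesaka, *Contiguous relations for elliptic analogues of partial sums of very-well-poised ${}_8\psi_8$ series*, arXiv:2611.29300, 2026.

[6] D. R. Masson, *A generalization of Ramanujan's best theorem on continued fractions*, C. R. Math. Rep. Acad. Sci. Canada, 13 (1991), pp. 167–172.

[7] D. R. Masson, *The last of the hypergeometric continued fractions*, Contemp. Math., 190 (1995), pp. 287–294; arXiv:math/9409229.

[8] P. Paule, *Contiguous relations and creative telescoping*, in Anti-Differentiation and the Calculation of Feynman Amplitudes, Springer, Cham, 2021.

[9] M. Rahman and S. K. Suslov, *Classical biorthogonal rational functions*, in Lecture Notes in Math. 1550, Springer, Berlin, 1993, pp. 131–146.

[10] H. Rosengren, *Elliptic hypergeometric series on root systems*, Adv. Math., 181 (2004), pp. 417–447.

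[11] V. P. Spiridonov, *Continuous biorthogonality of the elliptic hypergeometric function*, arXiv:0801.4137, 2008.

[12] G. N. Watson, *Ramanujan's continued fraction*, Proc. Cambridge Philos. Soc., 31 (1935), pp. 7–17.

[13] E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed., Cambridge Univ. Press, Cambridge, 1927.

[14] J. A. Wilson, *Hypergeometric series, recurrence relations and some new orthogonal polynomials*, Ph.D. thesis, University of Wisconsin–Madison, 1978.
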